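\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Chow}{\mathrm{Chow}}

\begin{document}

\title[Equidimensionality of quadric fibrations]{A sharp criterion for equidimensionality\\ of a quadric fibration}
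\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quadric fibration, in the sense of adjunction theory, from a
projective manifold of dimension $n$ onto a variety of dimension $m$ is a
quadric bundle over a smooth base if $n\geq 2m+1$. For $n=2m$, the fibre
dimension can jump. We also prove that an equidimensional quadric fibration
with factorial klt total space is flat, answering a question of Romano.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note settles the problem of finding a condition on dimensions under which
the quadric fibrations of adjunction theory are bundles of quadrics. By
definition, only the general fibre of such a fibration is a quadric. Special
fibres may have larger dimension. We prove that this cannot happen when the
general fibre has larger dimension than the base (Theorem~\ref{thm:main}).
The inequality cannot be relaxed (see Remark~\ref{rem:sharp}).

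Beltrametti and Sommese formulated the problem for scrolls, where the general
fibre is a projective space, in \cite[Conj.\,14.1.10]{BS}; see \cite{Ein,HN}
for work on that case. For quadric fibrations, the structure theorem of
Andreatta, Ballico and Wi\'sniewski \cite{ABW} takes equidimensionality as a
hypothesis. The hypothesis is known to hold over a surface (see Besana
\cite{Be} and \cite[Ch.\,14]{BS}). As far as we know, no condition on the
dimensions was known to imply it over a base of arbitrary dimension.
Flatness of equidimensional fibrations with a singular total space was recently
studied by Romano \cite{Ro}, for conics. (See Section~\ref{sec:flat}.)

We work over $\C$. Let $X$ be a projective manifold of dimension $n$, and let
$L$ be an ample line bundle on $X$. Let $\vp:X\to Y$ be a surjective morphism
with connected fibres onto a normal variety of dimension $m<n$, and put
$d:=n-m$. We call $\vp$ a \emph{quadric fibration} if $K_X+dL$ is the pull-back
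of a line bundle on $Y$. (The latter is ample in adjunction theory; we will not
need this.) The general fibre is then a smooth quadric in $\PP^{d+1}$, on which
$L=\cO(1)$, by Kobayashi and Ochiai \cite{KO}. We call $\vp$ a \emph{quadric
bundle} if it is flat, $\vp_*L$ is locally free of rank $d+2$, and $L$ embeds
$X$ in $\PP(\vp_*L)$ as a divisor of relative degree $2$. Projective bundles
parametrize rank one quotients.

\begin{theorem}
\label{thm:main}
Let $\vp:X\to Y$ be a quadric fibration, where $\dim X=n$ and $\dim Y=m$.
If $n\geq 2m+1$, then every fibre of $\vp$ has dimension $n-m$.
Moreover, $Y$ is smooth and $\vp$ is a quadric bundle.
\end{theorem}

The restriction of a quadric fibration over a general hyperplane section of $Y$
is again a quadric fibration. Cutting down to a point of the locus where the
fibre dimension jumps, and using Theorem~\ref{thm:flat} outside this locus, we
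get the following statement for arbitrary $n$ and $m$.

\begin{theorem}
\label{thm:codim}
A quadric fibration of relative dimension $d$ is a quadric bundle with smooth
base, outside a closed subset of codimension at least $d$ in $Y$.
\end{theorem}

\begin{remark}
\label{rem:sharp}
There are quadric fibrations which are not equidimensional, with $(n,m)=(6,3)$
and $(10,5)$, and also with $n=2m-2$ for every $m\geq3$
(Section~\ref{sec:examples}).
\end{remark}

Since $L$ is only ample, the map to $X$ from a limit of general fibres could be
ramified, so it has no obvious normal bundle. The limit can also be singular,
reducible or non-reduced. We overcome these difficulties by choosing a
degeneration of least discrepancy, along which the differential of the map to
$X$ has constant rank. The dual of its kernel gives a nef vector bundle, whose
numerical dimension is bounded by counting fibre dimensions in a fibred product.
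The use of the Chow variety follows H\"oring and Novelli \cite{HN}, and the
final comparison of Chern polynomials is the one used by Tango \cite{Ta} for
maps from projective spaces to Grassmannians.

\section{Flatness in the equidimensional case}
\label{sec:flat}

The last assertion of Theorem~\ref{thm:main} follows from the first, as in
\cite{ABW}. We give an argument that allows $X$ to be singular.

\begin{theorem}
\label{thm:flat}
Let $\vp:X\to Y$ be a surjective projective morphism with connected fibres, from
a klt variety to a normal variety. Assume that all fibres have dimension
$d\geq1$, and that $K_X+dL$ is the pull-back of a Cartier divisor on $Y$, where
$L$ is a $\vp$-ample line bundle. Then $\vp$ is flat if and only if $K_Y$ is
Cartier, and in this case $\vp$ is a quadric bundle. These conditions hold if
$X$ is locally factorial.
\end{theorem}

If $X$ is smooth, it follows that $Y$ is smooth, because regularity descends
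under flat maps. Taking $d=1$ and $L=-K_X$, we see that every conic fibration
with locally factorial klt total space is flat. This extends the flatness
assertion of Cutkosky's theorem on threefolds \cite{Cu} to all dimensions, and
answers \cite[Question 6.5]{Ro}.

\begin{proof}
The problem is local on $Y$. Andreatta and Wi\'sniewski \cite{AW} proved that,
for a fibre type contraction of a klt variety supported by $K_X+rL$, the bundle
$L$ is relatively generated along every fibre of dimension less than $r+1$.
After shrinking $Y$, therefore, $d+1$ sections of $L$ define a finite map
$g:X\to\PP^d\times Y$. It has degree $2$, since the general fibre is a quadric
\cite[\S\,3.1]{BS}. Write $g_*\cO_X=\cO\oplus\cM$, for the eigensheaves of the
covering involution.

We can assume that $\omega_X\otimes L^d$ has a generator $\Theta$, which is
unique up to a unit on $Y$. The involution takes $\Theta$ to $\pm\Theta$. The
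sign is negative, because $\omega_{\PP^d}(d)$ has no nonzero sections. Hence
multiplication by $\Theta$ identifies $\cM$ with the invariant part of
$g_*\omega_X(d)$; i.e.,
\[
\cM\ \cong\ \cO_{\PP^d}(-1)\boxtimes\omega_Y\,.
\]
Thus $\vp$ is flat if and only if $\omega_Y$ is invertible. In that case,
$X$ is given locally on $Y$ by an equation $x_0^2=b(x_1,\dots,x_{d+1})$, where
$b$ is a quadratic form.

Suppose that $X$ is locally factorial, and let $G$ be a Weil divisor on $Y$.
Then $\vp^*G$ is Cartier. Taking norms under $g$, we see that $2G$ is Cartier.
So $\vp^*G$ is numerically $\vp$-trivial. By the base point free theorem
\cite[Ch.\,3]{KMM}, it is principal locally over $Y$. A rational function with
this divisor is constant on the general fibre, so $G$ is Cartier.
\end{proof}

\section{Limits of the general fibre}
\label{sec:limits}

We need three classical facts.
\smallskip

(1) Fujita's inequality \cite[Thm.\,4.2]{Fu}: If $L$ is ample on an integral
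projective variety $V$ of dimension $d$, then $h^0(V,L)\leq d+L^d$. If equality
holds, then $L$ is globally generated.
\smallskip

(2) Chevalley's criterion \cite[Cor.\,14.4.4]{Gro}: An equidimensional morphism
onto a normal variety is universally open.
\smallskip

(3) Purity \cite[21.12.12]{Gro}: The exceptional locus of a proper birational
morphism from a normal variety to a smooth variety has pure codimension one.

\begin{lemma}
\label{lem:dvr}
Let $R$ be an excellent discrete valuation ring containing $\C$, with
uniformizer $t$. Let $\cX$ be a normal scheme, flat and projective over $R$,
with an ample line bundle $L$. Assume that $L$ embeds the generic fibre as a
smooth quadric of dimension $d\geq2$. Then $L$ embeds $\cX$ in $\PP^{d+1}_R$ as a
hypersurface
\begin{equation}
\label{eqn:model}
x_0^2\ =\ \sum_{i=1}^{d+1}u_it^{s_i}x_i^2\,,
\end{equation}
where the $u_i$ are units, $0\leq s_1\leq\dots\leq s_{d+1}$, and $s_1\leq1$.
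\end{lemma}

\begin{proof}
It is enough to show that $L$ is globally generated. Indeed, $d+1$ general
sections then define a double cover $\cX\to\PP^d_R$. The anti-invariant part of
the direct image of $\cO_\cX$ is reflexive of rank one, hence invertible, and it
is $\cO(-1)$ on the generic fibre. So $\cX$ has an equation $x_0^2=b$, with $b$
a quadratic form. We diagonalize $b$; by normality, $t^2$ does not divide it.

We can now assume that $R$ is complete, with algebraically closed residue field.
The special fibre $\cX_0$ has degree $2$ and no embedded components. Let
$\Lambda\subset H^0(\cX_0,L)$ be the space of sections which lift to $\cX$.
Then $\dim\Lambda=d+2$. If $\cX_0$ is integral, then $\Lambda$ has no base
points, by (1).

Suppose that $\cX_0=V_1\cup V_2$, where each $V_i$ has degree $1$. By the
connectedness theorems of Zariski and Grothendieck, $\dim V_1\cap V_2=d-1$.
A nonzero section which vanishes on $V_1$ defines a divisor of degree $1$ on the
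normalization of $V_2$, and this divisor contains a fixed prime divisor. Any two
such sections are therefore proportional. Thus $\Lambda|_{V_1}$ has dimension at
least $d+1$, and has no base points, by (1). The same holds for $V_2$.

Finally, suppose that $\cX_0$ is not reduced. Let $\cX'$ be the normalization of
the base change $t=\tau^2$. Its special fibre is reduced, so $L$ embeds $\cX'$
as a quadric. Choose a basis of $H^0(\cX',L)$ consisting of eigenvectors of the
covering involution. A point of the special fibre at which all invariant basis
elements vanish would be a fixed point, and the involution would act by $-1$ on
the fibre of $L$ there. This is impossible, since $L$ comes from $\cX$. So the
invariant sections generate $L$.
\end{proof}

From now on, $\vp:X\to Y$ is a quadric fibration with $d\geq m+1$. We can assume
that $m\geq2$. Let $Y'$ be the normalization of the closure in
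$Y\times\Chow(X)$ of the set of pairs $(y,[\vp^{-1}(y)])$, for $y$ general. Then
$Y'\to Y$ is birational, and $Y'\to\Chow(X)$ is finite. Let $B\subset X$ be the
indeterminacy locus of the rational map $\psi:X\dashrightarrow Y'$. Our main task
is to prove that $B$ is empty.

\begin{proposition}
\label{prop:model}
Suppose that $B\neq\emptyset$, and let $c$ be its codimension. Then
$2\leq c\leq m-1$. There are a smooth variety $T$ of dimension $m$ over $Y$, a
function $t$ on $T$ with smooth irreducible zero divisor $D$, and a hypersurface
\[
\cQ\ =\ \Big\{\sum t^{k_i}x_i^2=0\Big\}\ \subset\ \PP^{d+1}\times T\,,
\]
whose part over $D$ is $E=A\times D$, with $A$ a reduced quadric, together with
a rational map $\mu:\cQ\dashrightarrow X$ over $Y$ of one of the following types.
\begin{itemize}
\item[(I)] $\mu$ is a morphism.
\item[(II)] $\mu$ is a morphism outside $P\times D$, where $P$ is a coordinate
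point whose exponent $k_i$ is $1$. Write $A$ as a cone with vertex $P$ over
$\bar A\subset\PP^d$. Then $\mu|_E$ factors as
\[
(A\setminus P)\times D\longrightarrow\bar A\times D
\xrightarrow{\ j\times\mathrm{id}\ }\PP^d\times D\xrightarrow{\ \mu_0\ }B\,,
\]
where $\mu_0^*L=\cO(1)$, and $j$ is either the inclusion or a ramified double
cover of a hyperplane.
\end{itemize}
In both cases, $\mu^*L=\cO(1)$, $\mu$ maps $E$ into $B$, $\mu$ is \'etale outside
$E$, and its Jacobian vanishes to order at most $c-1$ along each component of $E$.
\end{proposition}

\begin{proof}
Let $R$ be the ring of a divisorial valuation of $\C(Y)$, and let $\cX$ be the
normalization of the closure of the generic fibre of $\vp$ in $X\times\Spec R$.
By Lemma~\ref{lem:dvr}, $\cX$ extends to a hypersurface \eqref{eqn:model} over a
smooth model $T$ of $\C(Y)$, where $R$ is the local ring of the divisor
$D=\{t=0\}$. We shrink $T$ freely around the generic point of $D$. Both
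$\omega_\cX$ and the pull-back of $\omega_X$ are isomorphic to $\cO(-d)$.
The Jacobian of $\cX\to X$ is therefore a function on $T$, and
\begin{equation}
\label{eqn:jac}
K_{\cX/X}\ =\ a\cdot\mathrm{div}(t)\,,\quad\text{for an integer } a\geq0\,.
\end{equation}

Let $X'$ be the normalization of the graph of $\psi$. The projection
$\pi:X'\to Y'$ is equidimensional. By (3), the exceptional locus of $X'\to X$ is
a union of divisors, each of which maps onto a prime divisor $D'\subset Y'$.
By (2), every component of $\pi^{-1}(D')$ dominates $D'$. Applying
\eqref{eqn:jac} to the local ring of $D'$, we see that all these components are
exceptional. So the exceptional locus is $\pi^{-1}(\Delta)$, for a divisor
$\Delta\subset Y'$. In particular, $B$ supports infinitely many $d$-cycles of
degree $2$. Hence $\dim B>d$, and $2\leq c\leq m-1$.

Let $v$ be the order of vanishing along a component of $B$ of codimension $c$.
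Its log discrepancy over $X$ is $c$. The restriction of $v$ to $\C(Y)$ is a
nontrivial divisorial valuation; we take $R$ to be its ring. The centre of $R$ on
$Y'$ lies in $\Delta$, so the entire special fibre of $\cX$ maps into $B$.

We claim that $a\leq c-1$. Let $b$ be the right side of \eqref{eqn:model}.
The pair $(\PP^d,\frac12\mathrm{div}(q))$ is log canonical for every nonzero
quadratic form $q$. By inversion of adjunction \cite{Ka}, the pair
\[
\big(\PP^d\times T,\ \mathrm{div}(t)+\tfrac12\mathrm{div}(b/t^{s_1})\big)
\]
is log canonical over a neighbourhood of $D$. So is
$(\cX,(1-s_1/2)\,\mathrm{div}(t))$, by the ramification formula. The log
discrepancy $\alpha$ of $v$ over $\cX$ is thus positive. It is an integer, since
$K_\cX$ is Cartier. By \eqref{eqn:jac}, $c=\alpha+a\,v(t)\geq1+a$.

After an \'etale base change of $T$, we can absorb the units in
\eqref{eqn:model}. If $s_1=0$, take $\cQ=\cX$; this is case (I). If $s_1=1$,
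put $s:=s_2$, substitute
\[
x_0\mapsto t^{\lceil s/2\rceil}x_0\,,\qquad x_1\mapsto t^{\lfloor s/2\rfloor}x_1\,,
\]
and divide the equation by $t^s$. This defines $\cQ$. The exponents $k_0,k_1$ are
$0,1$ in some order, and $k_2=0$, so that $A$ is reduced. Let $P$ be the
coordinate point of whichever of $x_0,x_1$ has exponent $1$. The charts
$x_i\neq0$, $i\geq2$, cover $A\setminus P$. In these charts the substitution is
a morphism to $\cX$, and it preserves the residue form generating the canonical
bundle, since $\lceil s/2\rceil+\lfloor s/2\rfloor=s$. So the Jacobian of $\mu$
vanishes to order $a$ along $E$. The reduced special fibre of $\cX$ is
$\{x_0=0\}=\PP^d\times D$. The map from $A\setminus P$ to this $\PP^d$ forgets
$x_0$ if $s=1$, and forgets both $x_0$ and $x_1$ if $s\geq2$. This is case (II).
\end{proof}

\section{Ramification and jumping of fibre dimension}
\label{sec:proof}

We will show that the situation of Proposition~\ref{prop:model} does not occur.
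The following results will be used.
\smallskip

(4) The Chern classes of a nef vector bundle have nonnegative degrees
\cite[Thm.\,8.2.1]{La}.
\smallskip

(5) Nef reduction \cite[Thm.\,2.1 and Prop.\,2.8]{BCE}: Let $H$ be a nef line
bundle on a normal projective variety $\Pi$. There is an almost holomorphic
dominant map $\Pi\dashrightarrow\Pi_0$ which contracts every curve of $H$-degree
zero through a very general point, and $H^k$ is numerically trivial for
$k>\dim\Pi_0$.
\smallskip

(6) The Ionescu--Wi\'sniewski inequality \cite[Thm.\,1.1]{Wi}: If an extremal ray
of length $l$ on a projective manifold has birational contraction, then every
nontrivial fibre has dimension at least $l$.
\smallskip

Assume that $B\neq\emptyset$, and keep the notation of
Proposition~\ref{prop:model}. Put $e:=c-1$, so that $1\leq e\leq m-2$. Let
$\cT:=\Omega_{\cQ/X}$, on the domain of $\mu$.

\begin{lemma}
\label{lem:local}
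The sheaf $\cT$ is a Cohen--Macaulay $\cO_E$-module, equal to $\Omega_{E/X}$.
Let $E^\circ$ be the set of points where it is locally free of rank $e$. Then:
\begin{itemize}
\item[(a)] The complement of $E^\circ$ in each $A\times\{w\}$ is finite.
\item[(b)] At $x\in E^\circ$, the analytic germ of $\mu|_E$ is a projection
$Z_x\times\C^e\to Z_x$, where $Z_x\subset X$ is a reduced complete intersection
germ of codimension $c$.
\item[(c)] On $E^\circ$, the sheaf $\cN:=\ker(\mu^*\Omega_X|_E\to\Omega_E)$ is
locally the pull-back of $J/J^2$, where $J$ is the ideal of $Z_x$. There is an
exact sequence
\[
0\longrightarrow\cT\longrightarrow\cN\xrightarrow{\ \lambda\ }\cO_E\longrightarrow0\,,
\]
and $\lambda$ defines a local isomorphism $(E,x)\to\PP(J/J^2)$ over $Z_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cV$ be the inverse image of $\mu^*\Omega_X\subset\Omega_\cQ$ in
$\Omega_{\PP^{d+1}\times T}|_\cQ$. It is an extension of $\mu^*\Omega_X$ by
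$\cO(-2)$, and we have a presentation
\begin{equation}
\label{eqn:pres}
0\longrightarrow\cV\xrightarrow{\ \Phi\ }\Omega_{\PP^{d+1}\times T}|_\cQ
\longrightarrow\cT\longrightarrow0
\end{equation}
by bundles of rank $n+1$. So $\cT$ is Cohen--Macaulay, with support in $E$.

At a general point of a component of $E$, the kernel of $d(\mu|_E)$ has dimension
at least $e$, because $\mu(E)\subset B$. But the Jacobian vanishes to order at
most $e$. Hence the nonunit elementary divisors of $\Phi$ are $t,\dots,t$
($e$ times), and the kernel of $d\mu$ is tangent to $E$. Since $\cT$ has no
embedded components, $t\cT=0$ and $dt$ maps to zero in $\cT$. This proves the
first assertion. It also shows that $\mu$ maps each component of $E$ dominantly
to a component of $B$.

(a) Consider a point of $E$ at which $t\notin\mm^2$ in the local ring of $\cQ$.
After splitting off an identity matrix, we can assume that $\Phi$ has entries in
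$\mm$. There is a matrix $\Psi$ with $\Phi\Psi=t\cdot\mathrm{Id}$. Reduction
modulo $\mm^2$ shows that $\Psi$ is invertible, so that $\cT$ is free over
$\cO_E$ at this point. The condition $t\notin\mm^2$ holds at all smooth points of
$E$, and also at all singular points of $\cQ$. Thus
$(A\times\{w\})\setminus E^\circ$ is a closed subset of the linear space
$\mathrm{Sing}\,A$, which does not meet the quadric $\sum_{k_i=1}x_i^2=0$.
(In case (II), $P$ is not on this quadric.) Such a subset is finite.

(b) Choose functions $z_1,\dots,z_e$ whose differentials form a basis of $\cT$
at $x$. Then $(\mu,z)$ embeds the germ $(E,x)$ in $X\times\C^e$. The dual basis
consists of the vector fields $\partial/\partial z_i$, which therefore preserve
the ideal of $E$. Hence $E=Z_x\times\C^e$ near $x$. The germ $Z_x$ is a reduced
complete intersection because $E$ is.

(c) The first assertion follows from (b) and the conormal sequence of $Z_x$,
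which is left exact. For a section $\alpha$ of $\cN$, define $\lambda(\alpha)$ by
$\mu^*\alpha=\lambda(\alpha)\,dt$ in $\Omega_\cQ|_E$. If $f_0,\dots,f_e$ generate
$J$ and $\mu^*f_i=tg_i$, then $\lambda(df_i)=g_i|_E$. Since $dt$ maps to zero in
$\cT$, $\lambda$ is surjective; say that $g_0$ is a unit. Then $\ker\lambda$ has
the basis $\alpha_i:=df_i-(g_i/g_0)\,df_0$, $1\leq i\leq e$, and
$\mu^*\alpha_i=tg_0\,d(g_i/g_0)$.

Let $\beta$ be a section of $\Omega_\cQ$. Since $t\cT=0$, we have
$t\beta=\mu^*\alpha$, and $\alpha|_E\in\ker\lambda$. So $\alpha$ is a combination
of the $\alpha_i$, modulo $t$. The sheaf $\Omega_\cQ$ is torsion-free, as $\cQ$
is a normal hypersurface. Dividing by $t$, we see that the image of $\beta$ in
$\cT$ is a combination of the $d(g_i/g_0)$. These therefore form a basis of
$\cT$. Hence $(g_0:\dots:g_e)$ is a local isomorphism to $\PP(J/J^2)$, and
$\alpha\mapsto\mu^*\alpha/t$ identifies $\ker\lambda$ with $\cT$.
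\end{proof}

Fix $w\in D$, and local coordinates $w_1,\dots,w_{m-1}$ on $D$ centred at $w$.
We identify $A$ with $A\times\{w\}$. Let $S$ be a general hyperplane section of
$A$. Then $S\subset E^\circ$, $\dim S=d-1$, and $\mu|_S$ is finite. Let $h$ denote
the hyperplane class.

In case (I), put $\ve:=0$ and $\cT':=\cT|_S$. In case (II), put $\ve:=1$. In this
case $S\cong\bar A$, and the factorization of $\mu|_E$ gives an exact sequence
\[
0\longrightarrow\cT'\longrightarrow\cT|_S\longrightarrow\cO_S(-1)\longrightarrow0\,,
\qquad \cT':=\Omega_{\bar A\times D/X}|_{\bar A}\,.
\]
In either case, $\cT'$ is a vector bundle of rank $r:=e-\ve$, and the fibres of
$\mu|_A$ have dimension at most $\ve$.

\begin{lemma}
\label{lem:nef}
The bundle $\cT'$ is nef.
\end{lemma}

\begin{proof}
Otherwise, there are a nonconstant map $C\to S$ from a smooth projective curve,
and a corank one subbundle $\cM\subset\cT'|_C$ whose quotient has negative
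degree. The bundle $\cG:=\cT|_C/\cM$, of rank $1+\ve$, is filtered by line
bundles of negative degree. So $H^0(C,\mathrm{Sym}^k\cG)=0$ for all $k\geq1$.

Let $\sigma$ be the section of $\PP(\cN|_C)$ given by $\lambda$. The inverses of
the local isomorphisms of Lemma~\ref{lem:local}(c) agree on overlaps, because the
germ of $Z_x$ at $\mu(x')$ is $Z_{x'}$ for $x'$ near $x$. They define a
holomorphic map $\gamma$ from a neighbourhood of $\sigma$ to $E$. It embeds the
germ at $\sigma$ of each fibre of $\PP(\cN|_C)\to C$ into a fibre of $\mu$.

The subvariety $\PP(\cN|_C/\cM)$ contains $\sigma$, with conormal bundle $\cG$.
The functions $w_i\circ\gamma$ vanish on $\sigma$. Considering their leading
terms along $\sigma$, we see that they vanish identically on this subvariety,
near $\sigma$. Then $\mu|_A$ has a fibre of dimension at least $1+\ve$, which is
impossible.
\end{proof}

\begin{lemma}
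\label{lem:irred}
The quadric $A$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $A$ has a component $A_1\cong\PP^d$, and put $E_1:=A_1\times D$.
By Lemma~\ref{lem:local}(b), $\Omega_{E_1/X}=\cT|_{E_1}$ on $E_1\cap E^\circ$.
So on $S\cap A_1\cong\PP^{d-1}$ there is an exact sequence of vector bundles
\[
0\longrightarrow\cN_1\longrightarrow\mu^*\Omega_X\longrightarrow\Omega_{E_1}
\longrightarrow\cT\longrightarrow0\,,
\]
where $\cN_1$ has rank $e+1$. The kernel and cokernel of $\Phi|_{E^\circ}$ in
\eqref{eqn:pres} are both isomorphic to $\cT$. Hence the total Chern class of
$\mu^*\Omega_X$ on $S\cap A_1$ is $(1-h)^{d+2}/(1-2h)$, and
\[
c(\cN_1)\ =\ c(\cT')\,\frac{(1-h)^{1+\ve}}{1-2h}\,.
\]
The coefficient of $h^k$ in the last fraction is positive for $k\geq1+\ve$.
By Lemma~\ref{lem:nef} and (4), the coefficient of $h^{e+2}$ in the product is
positive. Since $e+2\leq m\leq d-1$, we get $c_{e+2}(\cN_1)\neq0$. This
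contradicts the rank of $\cN_1$.
\end{proof}

Thus $A$, $S$ and $E$ are normal. Let $Z$ be the component of $B$ dominated by
$E$, let $\tZ$ be its normalization, and let $g$ be the lift of $\mu|_E$ to $\tZ$.
For $x\in E^\circ$, the germ $Z_x$ is a normal branch of $Z$, so it is the germ
of $\tZ$ at $g(x)$. Hence $g$ is smooth on $E^\circ$, and $\cN$ is the pull-back of
a vector bundle on $g(E^\circ)$.

Put $F:=E$ in case (I), and $F:=S\times D\cong\bar A\times D$ in case (II). Then
$g|_F$ is finite on the fibres of $F\to D$, and smooth of relative dimension $r$
on $F\cap E^\circ$. The restriction of differentials identifies $\cT'$ with
$\Omega_{F/\tZ}|_S$.

\begin{lemma}
\label{lem:trivial}
After renumbering, $dw_1,\dots,dw_r$ form a basis of $\cT'$ at every point of $S$.
\end{lemma}

\begin{proof}
We can assume that $r\geq1$. There is a subbundle $\cN'\subset\cN|_S$ which is an
extension of $\cO_S$ by $\cT'$, under $\lambda$. In case (I), take $\cN'=\cN|_S$.
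In case (II), use the fact that $\cN|_S/\cT'$ splits, since $H^1(S,\cO(-1))=0$.
By Lemma~\ref{lem:nef}, $\cN'$ is nef. Let $\Pi:=\PP(\cN')$, with tautological
bundle $H$. Then $\dim\Pi=d-1+r$. We first show that $H^m$ is numerically trivial.

The fibred product $S\times_{\tZ}F$ is smooth over $S$ along the diagonal copy of
$S$. Let $W$ be its irreducible component containing the diagonal. Then
$\dim W=d-1+r$. The projection $W\to D$ is proper, its fibres are finite over $S$,
and all their components have dimension at least
\begin{equation}
\label{eqn:count}
(d-1+r)-(m-1)\ =\ d+r-m\ \geq\ 2\,.
\end{equation}
Let $W^\circ\subset W$ be the set of pairs $(x,x')$ with $x'\in E^\circ$. By
Lemma~\ref{lem:local}(a), its complement in each fibre over $D$ is finite.
On $W^\circ$, the two pull-backs of $\cN$ coincide. The map $\lambda$ of the
second factor therefore gives a homomorphism
$\theta:\mathrm{pr}_1^*\cN'\to\cO_{W^\circ}$. It is surjective along the diagonal,
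so it defines a rational map $\rho:W\dashrightarrow\Pi$ over $S$. By
Lemma~\ref{lem:local}(c), the relative differential of $\rho$ along the diagonal
is the isomorphism $\cT'\to\Omega_{F/\tZ}|_S$. Hence $\rho$ is dominant.

Let $p$ be a very general point of $W$, and let $G$ be a component through $p$ of
a fibre of $W\to D$. By \eqref{eqn:count}, a general point of $G$ can be joined to
$p$ by an irreducible complete curve $\Gamma\subset G\cap W^\circ$. On the
normalization of $\Gamma$, $\theta$ is a nonzero map from a nef bundle to $\cO$,
so it is surjective. Thus $H\cdot\rho(\Gamma)=0$. It follows that $\rho(G)$ lies in
a fibre of the nef reduction of $H$. Since $\dim\rho(G)=\dim G\geq d+r-m$, we get
$\dim\Pi_0\leq m-1$ in (5). So $H^m$ is numerically trivial.

Let $c_i$ be the Chern classes of the dual of $\cT'$, and write
$\sum\sigma_i=(\sum c_i)^{-1}$. Then $\sigma_i$ is the direct image of $H^{r+i}$.
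Consider the polynomials
\[
\bar c(u):=\tfrac12\sum_i(c_i\cdot h^{d-1-i})\,u^i\,,\qquad
\bar\sigma(u):=\tfrac12\sum_i(\sigma_i\cdot h^{d-1-i})\,u^i\,.
\]
We have $\deg\bar c\leq r$ and $\deg\bar\sigma\leq m-1-r$. By the Lefschetz theorem
for the (possibly singular) hypersurface $S\subset\PP^d$,
$H^{2i}(S,\Q)=\Q h^i$ if $2i<d-1$. So in every product $c_i\sigma_k$ with
$i+k\leq d-2$, one of the factors is a multiple of a power of $h$. Therefore
\[
\bar c(u)\,\bar\sigma(u)\ \equiv\ 1\pmod{u^{d-1}}\,.
\]
The left side has degree at most $m-1\leq d-2$. Hence it equals $1$, and
$\bar c=1$. In particular, $\det\cT'$ has degree zero.

The map $g$ is finite, hence generically unramified, on the fibre of $F$ over $w$.
So the $dw_i$ generate $\cT'$ at a general point of $S$. After renumbering,
$dw_1\wedge\dots\wedge dw_r$ is a nonzero section of $\det\cT'$. It has no zeros,
since the degree is zero.
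\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $B\neq\emptyset$. By Lemma~\ref{lem:trivial}, the slice
\[
Z'\ :=\ \{w_1=\dots=w_r=0\}\ \subset\ F
\]
is \'etale over $\tZ$ along $S$.

Consider case (II). The image of $\mu_0$ is an irreducible subset of $B$ whose
closure contains $Z$. So $\mu_0$ maps dominantly to $Z$, and it lifts to $\tZ$,
compatibly with $g$. Over $w$, we get a finite map $\kappa:\PP^d\to\tZ$ such that
$g|_S=\kappa\circ j$. Since $g|_S$ is unramified, $j$ is the inclusion of
$\bar A=S$ in $\PP^d$. Since $Z'\to\tZ$ is \'etale along $S$, $\kappa$ lifts to $Z'$
on an analytic neighbourhood of $\bar A$. The pull-backs of the $w_i$ vanish on
$\bar A$. They vanish identically, because the normal bundle of $\bar A$ is ample.
Thus an open subset of $\PP^d$ maps into $S$, contradicting the finiteness of
$\kappa$.

In case (I), consider the map $\cO_E^{\,e}\to\cT$ given by $dw_1,\dots,dw_e$. The
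zero set of its determinant on $A\cap E^\circ$ is a divisor which does not meet
$S$, so it is empty. The map is therefore an isomorphism near $A$, outside a
subset of codimension at least $d$ in $E$. Both sheaves are Cohen--Macaulay, so it
is an isomorphism near $A$. Hence $A\subset E^\circ$, and $Z'\to\tZ$ is \'etale
along all of $A$.

Now $A$ is cut out in $Z'$ by the regular sequence $w_{e+1},\dots,w_{m-1}$. So
$\mu|_A$ is an unramified local complete intersection map, and its conormal bundle
is an extension of $\cO_A^{m-1-e}$ by $\cN|_A$. By Lemma~\ref{lem:local}(c), this
is an iterated extension of trivial bundles. Since $H^1(A,\cO_A)=0$, it is trivial,
of rank $m$.

Glueing neighbourhoods of the local images of $A$, we factor $\mu|_A$ as an
embedding of $A$ in a complex manifold $U$, followed by a local biholomorphism
$U\to X$. The normal bundle of $A$ in $U$ is trivial, with $H^1=0$. So the Douady
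space of $U$ is smooth of dimension $m$ at $A$, and its universal family maps
isomorphically onto a neighbourhood of $A$. This neighbourhood is thus fibred by a
flat family of compact spaces $A_z$, of $L$-degree $2$. Each $A_z$ is contracted
by $\vp$, since $A$ is. For general $z$, the image of $A_z$ lies in a general fibre
of $\vp$, and equals it as a cycle, by comparing degrees. The image cycles depend
continuously on $z$. By Zariski's main theorem, $\psi$ is then regular at the
points of $\mu(A)$. This contradicts $\mu(A)\subset B$.

Therefore $B=\emptyset$; i.e., $\psi:X\to Y'$ is a morphism, with fibres of
dimension $d$. Suppose that $Y'\to Y$ is not an isomorphism. Since $-K_X$ is
$\vp$-ample, there is an extremal ray of $X$ which is contracted by $\vp$ but not
by $\psi$. Its length is at least $d$. Each nontrivial fibre of its contraction is
mapped finitely by $\psi$ into a positive-dimensional fibre of $Y'\to Y$. So the
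contraction is birational, and its fibres have dimension at most $m-1<d$. This
contradicts (6). Hence $Y'=Y$, and $\vp$ is equidimensional. The remaining
assertions follow from Theorem~\ref{thm:flat}.
\end{proof}

\section{Examples with jumping fibres}
\label{sec:examples}

For $m=3$, let $M$ be the space of $2\times3$ matrices, and for $m=5$, let $M$ be
the space of skew-symmetric $5\times5$ matrices. In both cases, $\dim M=2m$. Let
$p:M\to\C^m$ be the quadratic map given by the signed $2\times2$ minors
(respectively, $4\times4$ Pfaffians), so that $u\,p(u)=0$ for all $u\in M$.
Consider
\begin{equation}
\label{eqn:example}
X_0\ :=\ \{(y,(u:s))\in\C^m\times\PP^{2m}:\ p(u)=s^2y,\ \ uy=0\}\,.
\end{equation}

The chart $s=1$ of $X_0$ is isomorphic to $M$. In the chart $u_{11}=1$ for $m=3$,
we can solve $m$ of the equations for $u_{22},u_{23},y_1$. In the chart $u_{12}=1$
for $m=5$, we can solve $m$ of them for $u_{34},u_{35},u_{45},y_1,y_2$. The other
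equations then hold where $s\neq0$, hence everywhere. By symmetry, $X_0$ is covered
by affine spaces of dimension $2m$, so it is smooth.

Over $\C^m\setminus\{0\}$, the projection is smooth. Its fibre is the
$m$-dimensional quadric $s^2=\det u$, where $u$ is a $2\times2$ matrix
(respectively, $s^2=\mathrm{Pf}\,u$, where $u$ is a skew $4\times4$ matrix). The
fibre over $0$ is the cone over $\PP^1\times\PP^2$, of dimension $4$
(respectively, the cone over the Grassmannian $\mathrm{Gr}(2,5)$, of
dimension $7$).

To get projective examples, let $y_1,\dots,y_m$ be general quadratic forms on
$Y=\PP^m$. The equations \eqref{eqn:example} define a subvariety $X$ of the bundle
of lines in $(M\otimes\cO(1))\oplus\cO$. The $y_i$ are local coordinates at their
common zeros, so $X$ is smooth, of dimension $2m$. Let $L$ be the tautological
bundle, twisted by a sufficiently ample bundle from $Y$. Then $K_X+mL$ is the
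pull-back of an ample bundle outside the jumping fibres. These have codimension at
least $2$, so the same holds on all of $X$. Thus Theorem~\ref{thm:main} fails for
$n=2m$.

Finally, for any $m\geq3$, let $y_1,\dots,y_m$ be independent linear forms on
$\PP^m$. The smooth hypersurface $\sum y_ix_i^2=0$ in $\PP^m\times\PP^{m-1}$ is a
quadric fibration over $\PP^m$ with $n=2m-2$, and it has a fibre $\PP^{m-1}$.

\end{document}
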